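# Pluricanonical line bundles attaining the Arakelov bound and Kobayashi geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a semistable family of $n$-folds over a curve, and a line bundle of relative $\nu$-canonical forms whose degree attains the Arakelov bound. We prove that it is a power of a line bundle of canonical forms when $\nu$ is odd, and of bicanonical forms when $\nu$ is even. This was known for $n=1$. Hu, Lü and Zuo conjectured that the base of such a family is a Kobayashi geodesic in the moduli space, and proved this for $n=1$ and for $\nu=1$. We prove their conjecture in every dimension for all odd $\nu$, and for all $\nu$ when the fibers have torsion canonical bundle. We do not settle it in full: what is left reduces to $\nu=2$ and to forms with a zero of odd order. For families of surfaces we prove the infinitesimal form of the conjecture in that case as well.

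&nbsp;

Let $f:X\to B$ be a semistable family of $n$-folds over a smooth projective curve. Thus $X$ is a projective manifold of dimension $n+1$, and the fibers of $f$ are connected reduced divisors with normal crossings. Denote by $D$ the set of critical values, and put
$$U=B-D,\qquad \Lambda=K_B(D),\qquad d=\deg\Lambda,\qquad E_\nu=f_*K_{X/B}^{\nu}.$$
We assume throughout that $d>0$, so that $U$ is uniformized by the unit disk $\Delta$. Every invertible subsheaf $L\subset E_\nu$ satisfies the Arakelov inequality
$$\deg L\le n\nu d/2$$
(Viehweg-Zuo [VZ3], Lu-Yang-Zuo [LYZ]). We call $L$ *extremal* when equality holds.

Equality in inequalities of this type singles out special curves in moduli spaces. For abelian varieties it leads to Shimura curves (Viehweg-Zuo [VZ2], 2004). For curves, an extremal line bundle in $E_1$ characterizes Teichmüller curves generated by Abelian differentials (Möller [Mö], 2006). Hu, Lü and Zuo ([HLZ], 2026) completed the picture for $n=1$, answering a question of Damjanović. They showed that an extremal line bundle in $E_\nu$ is a power of one in $E_1$ or $E_2$, and that $U$ covers a Teichmüller curve. Their argument for this uses Beltrami differentials on the fibers.

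In higher dimension the role of Teichmüller curves is played by Kobayashi geodesics in the sense of Möller-Viehweg [MV]. A holomorphic map $\varphi:U\to M$ is a *Kobayashi geodesic* if its lift $\Delta\to\widetilde M$ to universal covers preserves Kobayashi distances. The following is stated in [HLZ].

**Conjecture.** *Let $\varphi:U\to M$ be the classifying map of $f$ into a fine moduli space of polarized manifolds with semi-ample canonical bundle. If some $E_\nu$ contains an extremal line bundle, then $\varphi$ is a Kobayashi geodesic.*

It is proved there for $n=1$ and for $\nu=1$, and left open for $n\ge2$, $\nu\ge2$. The difficulty is that a $\nu$-canonical form has periods only on a branched cover of the fiber, and this cover need not deform over $M$.

In this article we show that for odd $\nu$ no cover is needed, and that for even $\nu$ a double cover suffices (Theorem 1). Let $\Omega$ be the $\nu$-th root of the given form. Complex conjugation in the cohomology of the cyclic cover produces a second holomorphic $n$-form $\Omega'$, and the product $\Omega\Omega'$ is an extremal bicanonical form on the original fiber. Comparing the two extremal line bundles forces equality in the Cauchy-Schwarz inequality for $|\Omega|$ and $|\Omega'|$. The Conjecture follows for all odd $\nu$, and more generally whenever the zero divisor is divisible by $\nu$ (Theorem 2).

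For bicanonical forms with a zero of odd order the Conjecture remains open when $n\ge2$. In that case we still show that the Kodaira-Spencer map splits (Corollary 1), and for $n=2$ that $\varphi$ preserves the infinitesimal Kobayashi metric (Theorem 3).

## §1 Roots of extremal line bundles

Products of subsheaves are taken in the algebra $\bigoplus_\nu E_\nu$. We make no assumption on the Kodaira dimension of the fibers.

**Theorem 1.** *Let $L\subset E_\nu$ be extremal. Put $\epsilon=1$ if $\nu$ is odd and $\epsilon=2$ if $\nu$ is even. Then $L=L_\epsilon^{\nu/\epsilon}$ for an extremal line bundle $L_\epsilon\subset E_\epsilon$.*

We first recall the cyclic covers of Viehweg-Zuo [VZ1]. Let $Y\to S$ be a smooth projective family of $n$-folds. Let $s$ be a section of $K_{Y/S}^\nu$ which does not vanish identically on any fiber. A *root cover* is a smooth projective family $Z\to S$, with an action of $\mu_\nu$ and an invariant $S$-morphism $\pi:Z\to Y$, with the following properties. Over $\{s\neq0\}$ it is the unramified cover formed by the $\nu$-th roots of $s$, and this open part is dense in every fiber $Z_b$. The fibers may be disconnected. By equivariant resolution and generic smoothness, root covers exist over a dense Zariski open subset of the base.

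The tautological root is a holomorphic relative $n$-form $\Omega$ on $Z$. If $s=\phi\,e^\nu$ in a local frame $e$ of $K_{Y/S}$, then $\Omega=t\,\pi^*e$ with $t^\nu=\phi$. The group $\mu_\nu$ acts on $\Omega$ through a character $\chi$.

On $H^n(Z_b,\mathbb C)$ put $Q(\alpha,\beta)=\frac1\nu\int_{Z_b}\alpha\wedge\beta$. A primitive class of pure type has Hodge norm given by $\|\alpha\|^2=|Q(\alpha,\bar\alpha)|$. We normalize densities so that $\|\Omega\|^2=\int_{Y_b}|s|^{2/\nu}$.

Suppose $S$ is a curve, and write $H^j$ for the primitive Hodge bundle of type $(n-j,j)$. The flat connection is $\nabla=\mathrm D+\theta+\theta^*$, where $\mathrm D$ is the Chern connection and $\theta$ is the Higgs field. Given a local vector field $v$ on $S$ we also write $\theta$ for $\theta(v):H^j\to H^{j+1}$. For $v=\partial/\partial z$ and a nonvanishing holomorphic section $u$ of $H^j$, the curvature formula of Griffiths [Gr] reads
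$$\partial_z\partial_{\bar z}\log\|u\|^2=\frac{\|\theta^*u\|^2-\|\theta u\|^2+\|(\mathrm D_z u)^\perp\|^2}{\|u\|^2},\tag1$$
where $\perp$ denotes the component orthogonal to $u$.

Put $u_j=\theta^j\Omega$. Let $\xi$ be a Dolbeault representative of the Kodaira-Spencer class of $Y_b$ in the direction $v$. We write
$$\kappa(q)=\langle\xi^n,q\rangle,\qquad q\in H^0(Y_b,K^2),$$
for the Serre duality pairing with the $n$-fold contraction $\xi^n\in H^n(Y_b,K^{-1})$.

**Lemma 1.** (a) *Up to sign, $u_j$ is the Dolbeault class of $t\,\pi^*\big((\xi\lrcorner)^je\big)$.*

(b) *Let $\beta$ be a holomorphic $n$-form on $Z_b$ of character $\chi^{-1}$. Then $\Omega\beta$ descends to a holomorphic bicanonical form on $Y_b$, which varies holomorphically with $b$ if $\beta$ does. With a suitable sign convention for $\kappa$,*
$$\kappa(\Omega\beta)=Q(u_n,\beta).\tag2$$

*Proof.* The Higgs field is contraction with the Kodaira-Spencer class of $Z_b$. Since $\Omega=t\,\pi^*e$, the contraction of $\Omega$ with tangent vectors depends only on their images under $d\pi$. Moreover, $d\pi$ carries the Kodaira-Spencer class of $Z_b$ to $\pi^*[\xi]\in H^1(Z_b,\pi^*T_{Y_b})$. This gives (a).

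The form $\Omega\beta$ is invariant, so on $\{s\ne0\}$ it descends to a holomorphic form $\psi\,e^2$. We have $|\beta|^2=|\psi|^2|\phi|^{-2/\nu}|e|^2$, and this density is integrable. As $\phi$ is locally bounded, $\psi$ is locally square-integrable, and therefore extends holomorphically. The same argument applies on the total space. Formula (2) follows from (a) with $j=n$. $\square$

We return to $f:X\to B$ and an invertible subsheaf $L\subset E_\nu$. Choose a Zariski open set $U_0\subset U$ over which $L$ is generated by a section admitting a root cover. Local frames $s$ of $L$ and $v$ of $\Lambda^{-1}=T_B(-\log D)$ on an open subset of $B$ then define functions
$$w_j=\log\|u_j\|^2$$
on its intersection with $U_0$. Replacing $(s,v)$ by $(as,bv)$ adds $\frac2\nu\log|a|+2j\log|b|$ to $w_j$. We denote by $|v|$ the length of $v$ in the Poincaré metric of $U$, normalized to be $|dz|/(1-|z|^2)$ on $\Delta$.

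**Lemma 2.** *Let $z$ be a coordinate centered at any point of $B$, and let $s,v$ be frames near that point. Then $\|u_j\|^2=O(|\log|z||^n)$ as $z\to0$.*

*Proof.* Locally on $X$ we have $z=x_0\cdots x_k$ with $0\le k\le n$, and $s$ is a bounded multiple of the $\nu$-th power of
$$\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_k}{x_k}\wedge dx_{k+1}\wedge\dots\wedge dx_n.$$
Integration gives the estimate for $j=0$. It remains to show that $\|u_j\|\le C\|u_0\|$.

The field $v$ lifts locally to $X$. A partition of unity gives a smooth lift $\tilde v$ near the whole central fiber. We take for $\xi$ the restriction of $\bar\partial\tilde v$ to $X_b$. Its pointwise norm with respect to a fixed Kähler form $\omega_X$ on $X$ is bounded independently of $b$.

Let $\omega_Z$ be a Kähler form on $Z$, and put $\omega_\delta=\pi^*\omega_X+\delta\omega_Z$ for $0<\delta\le1$. Cup product with $[\omega_\delta]$ annihilates $\Omega$ and commutes with $\theta$. Hence $u_j$ is primitive for $\omega_\delta$. Up to a fixed constant, $\|u_j\|$ is then the $L^2(\omega_\delta)$-norm of the harmonic representative. It is therefore bounded by a fixed multiple of the $L^2(\omega_\delta)$-norm of the representative in Lemma 1(a).

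Since $\pi^*\omega_X\le\omega_\delta\le\omega_1$, dominated convergence applies on $Z_b$ as $\delta\to0$. We obtain
$$\|u_j\|^2\le C\sup_{X_b}|\xi|^{2j}\int_{X_b}|s|^{2/\nu}$$
with $C$ independent of $b$. $\square$

The next statement is contained in [LYZ] and [HLZ], where it is derived from Simpson's theory. We give a direct proof, the last step of which is the usual uniqueness argument for harmonic metrics (cf. [Si]).

**Proposition 1.** *We have $\deg L\le n\nu d/2$. If $L$ is extremal, then $u_0,\dots,u_n$ vanish nowhere on $U_0$, each line bundle $\mathbb Cu_j$ is preserved by $\mathrm D$, their sum $V$ is a flat subbundle, and*
$$\|u_j\|^2=j(n+1-j)\,|v|^2\,\|u_{j-1}\|^2,\qquad 1\le j\le n.\tag3$$
*In particular $\|u_n\|=n!\,|v|^n\|\Omega\|$.*

*Proof.* Let $m\le n$ be the largest index with $u_m\not\equiv0$. Work in a coordinate on $U_0$ with $v=\partial/\partial z$. Put $a_j=\|u_j\|^2/\|u_{j-1}\|^2$ for $1\le j\le m$, and $a_0=a_{m+1}=0$. Since $\langle\theta^*u_j,u_{j-1}\rangle=\|u_j\|^2$, we have $\|\theta^*u_j\|^2\ge a_j\|u_j\|^2$. Away from the zeros of the $u_j$, formula (1) gives
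$$\partial_z\partial_{\bar z}w_j\ge a_j-a_{j+1}.\tag4$$
Equality holds if and only if $\mathrm D_zu_j\in\mathbb Cu_j$ and $\theta^*u_j\in\mathbb Cu_{j-1}$, where $u_{-1}=0$.

Thus $W=w_0+\dots+w_m$ is subharmonic on $U_0$. By Lemma 2 it is at most $O(\log|\log|z||)$ near each point of $B-U_0$, so it extends there as a subharmonic function. By the transformation law of the $w_j$, the positive measure $\frac{i}{2\pi}\partial\bar\partial W$ is defined on all of $B$, and its mass is
$$-\sum_{j=0}^m\Big(\frac{\deg L}\nu-jd\Big)=(m+1)\Big(\frac{md}2-\frac{\deg L}\nu\Big).$$
This proves the inequality.

If $L$ is extremal, then $m=n$ and $W$ is harmonic in every chart of $B$. Hence the $u_j$ have no zeros on $U_0$, and equality holds in (4). It follows that each $\mathbb Cu_j$ is preserved by $\mathrm D$ and that $V$ is preserved by $\nabla$. As $W$ is locally bounded, Lemma 2 also yields the two-sided bound $|w_j|=O(\log|\log|z||)$ at points of $B-U_0$.

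To prove (3), put
$$a_j^0=j(n+1-j)|v|^2,\qquad w_j^0=-n\log|v|+\sum_{i=1}^j\log a_i^0 .$$
These functions satisfy (4) with equality and have the same growth, and their sum is constant. The differences $w_j-w_j^0$ all transform in the same way under a change of frames. Subtracting their mean, which is harmonic, we obtain functions $y_0,\dots,y_n$ defined on all of $U_0$, with $a_j=a_j^0e^{y_j-y_{j-1}}$. For $\Psi=\log\sum_je^{y_j}$, convexity and summation by parts give
$$\partial_z\partial_{\bar z}\Psi\ \ge\ e^{-\Psi}\sum_{j=0}^ne^{y_j}\,\partial_z\partial_{\bar z}y_j\ =\ e^{-\Psi}\sum_{j=1}^na_j^0\,e^{-y_{j-1}}\big(e^{y_j}-e^{y_{j-1}}\big)^2 .$$
So $\Psi$ is subharmonic. By its growth it extends to $B$, and it is therefore constant. Hence $y_j=y_{j-1}$ for all $j$, which is (3). $\square$

*Proof of Theorem 1.* Over $U_0$ the class $u_n$ is nonzero and of type $(0,n)$. Let $\Omega'$ be the multiple of $\bar u_n$ determined by
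$$Q(u_n,\Omega')=1 .$$
It is a holomorphic $n$-form on $Z_b$, and $\|\Omega'\|=1/\|u_n\|$.

The form $\Omega'$ depends holomorphically on $b$. Indeed, the conjugate $\overline V$ of the flat subbundle $V$ is flat. So $\mathbb C\bar u_n=\overline V\cap H^0$ is a holomorphic line subbundle of $H^0$, and the pairing $Q$ between $H^n$ and $H^0$ is holomorphic.

The action of $\mu_\nu$ commutes with $\theta$. Hence $u_n$ has character $\chi$ and $\Omega'$ has character $\chi^{-1}$. By Lemma 1,
$$q=\Omega\,\Omega'$$
is a holomorphic relative bicanonical form with $\kappa(q)=1$. It does not depend on the frame $s$, and it is multiplied by $b^{-n}$ when $v$ is replaced by $bv$. It therefore defines a homomorphism $\Lambda^n\to E_2$ over $U_0$. By the Cauchy-Schwarz inequality and Proposition 1,
$$\int_{X_b}|q|\ \le\ \|\Omega\|\,\|\Omega'\|\ =\ \frac1{n!\,|v|^n}.\tag5$$

This homomorphism extends over $B$. In a frame $v$ at a point of $B-U_0$, the right side of (5) is $O(|\log|z||^n)$. Near a point of the central fiber at which $f$ is a submersion, the sub-mean value inequality along the fibers gives the same bound for the coefficient of $q$. So $q$ extends holomorphically across such points. Since the fibers are reduced, the remaining points form a set of codimension at least $2$ in $X$, and $q$ extends across it too. The image $L_2\subset E_2$ is isomorphic to $\Lambda^n$ and has degree $nd$. Thus $L_2$ is extremal.

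We now apply Proposition 1 to $L_2$. Let $\Omega_2=\sqrt q$ be the tautological form on a root cover of $q$. Its character is its own inverse, so (2) applies with $\beta=\Omega_2$. For general $b$ we get
$$1=\kappa(q)=Q(\theta^n\Omega_2,\Omega_2)\le\|\theta^n\Omega_2\|\,\|\Omega_2\|=n!\,|v|^n\int_{X_b}|q| .$$
Hence equality holds in (5), so that $|\Omega'|$ is a constant multiple of $|\Omega|$ on $Z_b$. The meromorphic function $q^\nu/s^2$ then has constant modulus on $X_b$, and is constant.

If $\nu$ is even, this means that $L$ and $L_2^{\nu/2}$ agree at the generic point of $B$. If $\nu=2k+1$, consider the rational relative canonical form $\alpha=s/q^k$. On a general fiber $\alpha^2$ is proportional to $q$. So $\alpha$ is holomorphic there, and $\alpha^\nu$ is proportional to $s$. Let $L_1\subset E_1$ be the saturated invertible subsheaf determined by $\alpha$. Then $L$ and $L_1^\nu$ agree at the generic point.

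Because the fibers are reduced, an invertible subsheaf of $E_\nu$ is saturated exactly when its local generators do not vanish identically on any fiber. This property passes to powers. Extremal subsheaves are saturated, by the inequality in Proposition 1. In both cases $L$ and $L_\epsilon^{\nu/\epsilon}$ are therefore saturated and generically equal, hence equal. Comparing degrees shows that $L_\epsilon$ is extremal. $\square$

Let $T_f$ be the kernel of $T_X(-\log f^{-1}D)\to f^*\Lambda^{-1}$. The Kodaira-Spencer map is a homomorphism $\Lambda^{-1}\to R^1f_*T_f$, and its $n$-th power defines $\kappa:E_2\to\Lambda^n$ over all of $B$.

**Corollary 1.** *Some $E_\nu$ contains an extremal line bundle if and only if $\kappa:E_2\to\Lambda^n$ has a right inverse. In that case the Kodaira-Spencer map has a left inverse.*

*Proof.* The form $q$ constructed above is a right inverse of $\kappa$. Conversely, the image of a right inverse is extremal. A left inverse of the Kodaira-Spencer map is given by $\eta\mapsto\langle\eta\,\xi^{n-1},q\rangle\,v$. $\square$

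**Remarks.**

1) For curves in the moduli space of abelian varieties, Möller and Viehweg [MV] characterized Kobayashi geodesics by a splitting of this kind.

2) Theorem 1 also gives the uniqueness of extremal line bundles, which was proved in [HLZ] by another method. It is enough to treat $E_2$. Let $L,L'\subset E_2$ be extremal, with zero divisors $A,A'$ on a general fiber. Applying Theorem 1 to $L^kL'$ shows that $A'-A$ is divisible by $k+1$ for every $k$. So $A=A'$ and $L=L'$.

## §2 On the Kobayashi distance along an extremal family

The next result uses neither the universal property of a moduli space nor the semi-ampleness of the canonical bundle.

**Theorem 2.** *Let $L\subset E_\nu$ be extremal. Assume that $\nu$ is odd, or more generally that the zero divisor of $L$ on a general fiber is divisible by $\nu$. Let $\mathcal Y\to M$ be a smooth polarized projective family over a connected complex space, and let $\varphi:U\to M$ be a holomorphic map with $\varphi^*\mathcal Y\cong f^{-1}(U)$ over $U$. Then $\varphi$ is a Kobayashi geodesic.*

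For odd $\nu$ the divisibility holds by Theorem 1. When the fibers have torsion canonical bundle the zero divisor is empty. We thus have

**Corollary 2.** *The Conjecture holds in every dimension when $\nu$ is odd, and for every $\nu$ when the fibers have torsion canonical bundle. The general Conjecture is equivalent to its special case in which $\nu=2$ and the zero divisor has a component of odd multiplicity.*

As in the case $\nu=1$ treated in [HLZ], we bound the Kobayashi distance from below by means of Hodge theory. We use a sharp form of the Schwarz Lemma, obtained from the maximum principle familiar for Toda systems (cf. Dai-Li [DL]).

**Lemma 3.** *Let $H^0\oplus\dots\oplus H^n$ be a polarized variation of Hodge structure over $\Delta$, and let $\sigma\neq0$ be a flat section. Then $\frac1n\log\|\sigma\|$ is $1$-Lipschitz for the Poincaré metric.*

*Proof.* Write $\theta_j:H^{j-1}\to H^j$ for the components of $\theta(\partial/\partial z)$. Fix $r<1$ and put $\rho_r=r/(r^2-|z|^2)$, so that $\partial_z\partial_{\bar z}\log\rho_r^2=2\rho_r^2$. Let $m_j$ be the maximum of $\|\theta_j\|^2/\rho_r^2$ on $|z|<r$, the norm being the operator norm. Put $m_0=m_{n+1}=0$.

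Suppose $m_j>0$. Choose a point and a unit vector at which $m_j$ is attained. Extend the vector to a holomorphic section $u$ of $H^{j-1}$ with $\mathrm Du=0$ at that point. Applying (1) to $u$ and to $\theta u$, we find at the maximum
$$0\ \ge\ \partial_z\partial_{\bar z}\log\frac{\|\theta u\|^2}{\rho_r^2\,\|u\|^2}\ \ge\ (2m_j-m_{j-1}-m_{j+1}-2)\,\rho_r^2 .$$
So $2m_j-m_{j-1}-m_{j+1}\le2$, and this also holds when $m_j=0$. The sequence $m_j-j(n+1-j)$ is therefore convex and vanishes at both ends. Hence $m_j\le j(n+1-j)$.

Let $r\to1$. For a unit tangent vector $v$, the norm of $\theta(v)+\theta(v)^*$ is at most that of the symmetric tridiagonal matrix $J$ with zero diagonal and off-diagonal entries $\sqrt{j(n+1-j)}$. This matrix represents $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in\mathfrak{sl}_2$ on $S^n\mathbb C^2$, so its eigenvalues are $n,n-2,\dots,-n$. Since $\mathrm D\sigma=-(\theta+\theta^*)\sigma$, the lemma follows. $\square$

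*Proof of Theorem 2.* Pull the family back to the universal cover $\Delta$ of $U$. Let $q$ generate the pull-back of the extremal line bundle $L_2$ constructed in §1. It does not vanish identically on any fiber, and $q^\nu$ is proportional to $s^2$ on a general fiber. By hypothesis the divisor of $q$ is therefore even. So $q$ has a root cover over all of $\Delta$ which is an unramified, possibly trivial, double cover. The conclusions of Proposition 1 hold for it on a dense open set, and hence on $\Delta$ by continuity. The flat bundle $V$ lies in the anti-invariant primitive cohomology of this cover.

Let $\gamma:\mathbb R\to\Delta$ be a geodesic of unit speed. Choose a $\mathrm D$-parallel unit section $e_0$ of $\mathbb Cu_0$ along $\gamma$, and put
$$e_j=\theta(\gamma')\,e_{j-1}\big/\sqrt{j(n+1-j)} .$$
By (3), the holomorphic map $\theta:T_\Delta\otimes\mathbb Cu_{j-1}\to\mathbb Cu_j$ is a constant multiple of an isometry, so it preserves Chern connections. Thus $e_0,\dots,e_n$ is a $\mathrm D$-parallel orthonormal frame, in which $\nabla=\frac d{d\tau}+J$. An eigenvector of $J$ with eigenvalue $-n$ gives a flat section $\sigma$ of $V$ with
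$$\|\sigma(\gamma(\tau))\|=e^{n\tau}.\tag6$$

We extend the function $\|\sigma\|$ to $\widetilde M$. The double cover is given by a class in $H^1(X_b,\mathbb Z/2)$, which extends to all fibers over the simply connected space $\widetilde M$. Locally on $\widetilde M$ this class defines an unramified double cover of the family, and two such covers are isomorphic by an isomorphism that is unique up to the covering involution. The local systems of anti-invariant primitive cohomology therefore glue up to sign. Parallel transport of $\pm\sigma$ over $\widetilde M$ is thus unambiguous, and
$$h=\tfrac1n\log\|\sigma\|$$
is a well-defined function on $\widetilde M$.

Over any holomorphic disk in $\widetilde M$ the double cover exists globally, and $\sigma$ is a flat section of a polarized variation of Hodge structure. By Lemma 3, $h$ is $1$-Lipschitz for the Kobayashi pseudodistance $d_{\widetilde M}$. By (6), the lift $\tilde\varphi$ satisfies
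$$d_{\widetilde M}\big(\tilde\varphi(\gamma(\tau_1)),\tilde\varphi(\gamma(\tau_2))\big)\ge|\tau_1-\tau_2| .$$
The opposite inequality holds because $\tilde\varphi$ is holomorphic. Since any two points of $\Delta$ lie on a geodesic, the theorem is proved. $\square$

## §3 The infinitesimal statement for families of surfaces

When $q$ has a zero of odd order, the double cover is branched and the function $h$ is no longer defined on $\widetilde M$. For surfaces we can still determine the Kobayashi-Royden metric along $U$.

**Theorem 3.** *Let $n=2$, and suppose that some $E_\nu$ contains an extremal line bundle. Let $\mathcal Y\to M$ and $\varphi:U\to M$ be as in Theorem 2. Then for every tangent vector $v$ to $U$, the Kobayashi-Royden length of $d\varphi(v)$ equals $|v|$.*

This rests on an analogue for surfaces of Royden's estimate [Ro] for holomorphic disks in Teichmüller space.

**Proposition 2.** *Let $Y\to\Delta$ be a smooth projective family of surfaces, and define $\kappa$ by means of $\partial/\partial z$. Then*
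$$|\kappa(q)|\le2\int_{Y_0}|q|\qquad\text{for all } q\in H^0(Y_0,K^2).$$

*Proof.* By the invariance of plurigenera [Ii], the spaces $H^0(Y_z,K^2)$ form a holomorphic vector bundle, which we identify with $\Delta\times\mathbb C^N$. Fix $r<1$.

Let $\ell\neq0$ be a linear form on $\mathbb C^N$. Over a neighborhood of $\{|z|\le r\}$, resolve equivariantly the double cover of $Y\times\mathbb P^{N-1}$ defined by the section $\ell(q)\,q$ of $(K_{Y/\Delta}\boxtimes\mathcal O(1))^2$. Outside a proper analytic subset of the parameter space this yields root covers for $q$, locally in $(z,q)$. That subset lies in the zero set of a function $P(z,q)\not\equiv0$ which is holomorphic near $\{|z|\le r\}$ and is a homogeneous polynomial of some degree $k$ in $q$. Put
$$R=\frac{|\kappa(q)|}{\rho_r^2\int_{Y_z}|q|},\qquad G=\frac{|P(z,q)|}{\big(\int_{Y_z}|q|\big)^k}.$$
Both functions are continuous and bounded on $\{|z|<r\}\times\mathbb P^{N-1}$, and $R\to0$ as $|z|\to r$. We may assume $R\not\equiv0$. For $\delta>0$ the function $RG^\delta$ then attains a positive maximum at a point $(z_0,q_0)$, where $P\ne0$ and $\kappa(q_0)\neq0$.

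We claim that $q_0$ extends to a holomorphic germ $q(z)$ along which $\Omega=\sqrt q$ satisfies $\mathrm D\Omega=0$ at $z_0$. Take any extension $q_1(z)$, and let $\beta$ be the corresponding value of $\mathrm D_z\Omega$ at $z_0$. It is an anti-invariant holomorphic $2$-form, so $q'=\Omega\beta$ lies in $H^0(Y_{z_0},K^2)$ by Lemma 1.

Now differentiate $\Omega$ in the direction $q'$, keeping $z$ fixed. On $2$-cycles avoiding the zeros of $q_0$, the derivative has the same periods as $q'/2\Omega=\beta/2$. The two classes therefore differ by a combination of divisor classes, and have the same $(2,0)$-part. So $q(z)=q_1(z)-2(z-z_0)q'$ has the required property.

Along this germ, $\log|\kappa(q)|$ and $\log|P|$ are harmonic. By (1), at the maximum we have
$$0\ \ge\ \partial_z\partial_{\bar z}\log(RG^\delta)\ =\ (1+k\delta)\,\frac{\|\theta\Omega\|^2}{\|\Omega\|^2}-2\rho_r^2 .$$
Since $\theta$ is skew with respect to $Q$, formula (2) gives
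$$|\kappa(q_0)|=|Q(\theta^2\Omega,\Omega)|=|Q(\theta\Omega,\theta\Omega)|\le\|\theta\Omega\|^2\le2\rho_r^2\int_{Y_{z_0}}|q_0| .$$
Thus $R(z_0,q_0)\le2$, and so $RG^\delta\le2(\sup G)^\delta$ everywhere. Letting $\delta\to0$ we get $R\le2$ where $P\neq0$, and hence everywhere by continuity. It remains to put $z=0$ and let $r\to1$. $\square$

*Proof of Theorem 3.* Let $v\ne0$ be tangent to $U$ at $b$. The proof of Theorem 1 gives a bicanonical form $q$ on $X_b$ with
$$\kappa(q)=1,\qquad\int_{X_b}|q|=\frac1{2|v|^2}.$$
These identities were obtained for general $b$, and they hold on all of $U$ by continuity.

Let $\psi:\Delta\to M$ be holomorphic, with $\psi(0)=\varphi(b)$ and $\psi'(0)=\lambda\,d\varphi(v)$. The Kodaira-Spencer class of $\psi^*\mathcal Y$ at $0$ is $\lambda$ times that of $v$. Proposition 2 gives $|\lambda|^2\le|v|^{-2}$. So the Kobayashi-Royden length of $d\varphi(v)$ is at least $|v|$. It is at most $|v|$ because $\varphi$ is holomorphic. $\square$

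**Remarks.**

1) The hypothesis $n=2$ enters through the bound $|Q(\theta^n\Omega,\Omega)|\le\|\theta\Omega\|^2$. For $n\ge3$ the maximum principle above does not control the intermediate iterates of $\theta$, and we do not know the corresponding sharp estimate.

2) Theorem 3 does not exclude a shorter path in $\widetilde M$ between two points of $\tilde\varphi(\Delta)$. For curves such a path is ruled out by Teichmüller's extremality theorem, for which we have no substitute in higher dimension.
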